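\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Limit Theorems in Hidden Markov Models\\ via Almost Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short proof of Han's central limit theorem with an error estimate for the log-likelihood of a finite-state hidden Markov model and its derivatives of all orders. We use only that these functions are additive under concatenation of words up to a bounded error. This reduces the theorem to the Berry-Esseen theorem for i.i.d.\ variables. The same lemmas give Han's law of large numbers and almost sure invariance principle, and improve his tail bounds to exponential ones.
\end{abstract}

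\section{Main Results and Related Work} \label{main-results}

Let $Y$ be a stationary Markov chain on a finite set $\mathcal{Y}$, with transition matrix $\Delta$ and stationary vector $\pi$. Sending $Y$ through a memoryless channel $\Pi=(p(z|y))$ with a finite output alphabet $\mathcal{Z}$ produces a \emph{hidden Markov chain} $Z$. The matrix $\Delta=\Delta^{\theta}$ is an analytic function of a parameter $\theta$ in an open set $\Omega \subset \mathbb{R}^d$, and $p^{\theta}(z_1^n)$ is the probability of the word $z_1^n=z_1 \cdots z_n$ under $\theta$. The symbols $P$, $E$ and ${\rm Var}$ always refer to the true parameter $\theta_0 \in \Omega$.

Fix $l \geq 0$ and a partial derivative $D^l$ of order $l$ with respect to $\theta$. Put
$$
L^{(l)}(\theta)=\lim_{n \to \infty} \frac{E[D^l \log p^{\theta}(Z_1^n)]}{n}, \qquad
\sigma^{(l)}(\theta)=\lim_{n \to \infty} \sqrt{\frac{{\rm Var}(D^l \log p^{\theta}(Z_1^n))}{n}},
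$$
and
$$
S_n^{(l)}(\theta)=D^l \log p^{\theta}(Z_1^n)-nL^{(l)}(\theta).
$$
We work under the two conditions of Han~\cite{han}:
\begin{enumerate}
\item[(I)] all entries of $\Pi$ are positive, and every $\Delta^{\theta}$ is irreducible and aperiodic;
\item[(II)] $\sigma^{(l)}(\theta)>0$ for every $\theta \in \Omega$.
\end{enumerate}
The theorems of this section are numbered as in~\cite{han}. The first is a law of large numbers.

\begin{thm} \label{HMM-LLN}
Under Condition (I), for every $\theta \in \Omega$ the limits $L^{(l)}(\theta)$ and $\sigma^{(l)}(\theta)$ exist, and $S_n^{(l)}(\theta)/n \to 0$ almost surely.
\end{thm}

For $l=0$ the almost sure convergence goes back to Baum and Petrie~\cite{bp}. Leroux~\cite{leroux} obtained it for more general models from subadditivity.

The main theorem is the following central limit theorem (CLT) with an error estimate. Here $G$ is the standard normal distribution function.

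\begin{thm} \label{HMM-CLT}
Let Conditions (I) and (II) hold, let $\Omega_0 \subset \Omega$ be compact and let $\eps>0$. There is a constant $C$ such that, for all $n \geq 1$ and $\theta \in \Omega_0$,
$$
\sup_x \left|P\left(\frac{S_n^{(l)}(\theta)}{\sqrt{n}\,\sigma^{(l)}(\theta)}<x\right)-G(x)\right| \leq C n^{-1/4+\eps}.
$$
\end{thm}

The proof in~\cite{han} has two stages. First, the terms $D^l \log p^{\theta}(Z_i|Z_1^{i-1})$ are shown to forget the past exponentially fast, using the complex continuation of the filter from~\cite{hm}; see~\cite{lm, td} for related forgetting estimates. Second, a Berry-Esseen theorem is proved for sums of such dependent terms, using $\psi$-mixing, an expansion of moments of all orders, Bernstein blocks and characteristic functions. Other tools for the second stage are martingale approximation~\cite{hh}, perturbed transfer operators~\cite{hennion, hafouta} and approximation by finitely dependent sequences~\cite{jirak}. The last two reach the rate $n^{-1/2}$ in their own settings; see also~\cite{cdm} for i.i.d.\ products of positive matrices. We do not try to improve the exponent $1/4$.

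Our proof needs neither a forgetting estimate nor any limit theorem for dependent variables. Cutting a word in two changes $D^l \log p^{\theta}$ by a bounded amount. We deduce that cutting $Z_1^n$ into $k$ pieces, and restarting the hidden chain in each piece, changes the centered value by only $O(\sqrt{k})$. The pieces are then exactly independent. So the error in the CLT is about $k^{-1/2}+(k/n)^{1/2}$, and $k \approx \sqrt{n}$ gives the theorem. The only probabilistic results quoted for this are the Marcinkiewicz-Zygmund inequality and the i.i.d.\ Berry-Esseen theorem.

The closest earlier argument is that of Mathieu and Sisto~\cite{ms}. They prove a CLT, the existence of the limiting mean and variance, and moment bounds for almost additive functionals of an i.i.d.\ sequence, extending the CLT for quasimorphisms in~\cite{bh}. The pairwise merging in Lemma~\ref{merging} is their dyadic decomposition. The random maps in Section~\ref{key-lemmas} are the coupling familiar from~\cite{pw}, and Lemma~\ref{ratios} rests on Doeblin's contraction of the oscillation. What we add is that all derivatives of the log-likelihood fit this scheme, and that the single bound $O(\sqrt{k})$ gives the error terms of~\cite{han}, both in Theorem~\ref{HMM-CLT} and in the following almost sure invariance principle.

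\begin{thm} \label{HMM-ASIP}
Let Conditions (I) and (II) hold and fix $\theta \in \Omega$. On an enlarged probability space there is a standard Brownian motion $B$ such that, for every $\eps>0$,
$$
S_{\lfloor t \rfloor}^{(l)}(\theta)-B(\sigma^{(l)}(\theta)^2\, t)=O(t^{1/3+\eps}) \quad \mbox{a.s.\ as } t \to \infty.
$$
\end{thm}

The process is printed in~\cite{han} with an extra summation over $n \leq t$, but the proof there concerns the process above. The law of the iterated logarithm for $B$ now gives:

\begin{thm} \label{HMM-LIL}
Under Conditions (I) and (II), for every $\theta \in \Omega$,
$$
\limsup_{n \to \infty} \frac{S_n^{(l)}(\theta)}{\sqrt{2n \log \log n}}=\sigma^{(l)}(\theta) \quad \mbox{a.s.}
$$
\end{thm}

As in~\cite{ps, han}, we prove Theorem~\ref{HMM-ASIP} with growing blocks and the Skorokhod embedding, which we need only for independent variables. For other almost additive functionals, see~\cite{choi} for a law of the iterated logarithm and~\cite{css} for an invariance principle by embedding.

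Next is a Chernoff bound. The version in~\cite{han} assumes (II) as well and has $\gamma^{n^{1-\eps}}$ in place of $\gamma^n$.

\begin{thm} \label{HMM-Chernoff}
Let Condition (I) hold, let $\Omega_0 \subset \Omega$ be compact and let $x>0$. There are $C>0$ and $0<\gamma<1$ such that, for all $n \geq 1$ and $\theta \in \Omega_0$,
$$
P(|S_n^{(l)}(\theta)| \geq nx) \leq C \gamma^n.
$$
\end{thm}

Finally, let $\theta_n$ be a maximizer of $\theta \mapsto p^{\theta}(Z_1^n)$ over $\Omega$, when one exists. In the following application $L^{(2)}$ denotes the full $d \times d$ matrix.

\begin{thm} \label{HMM-MLE}
Let Condition (I) hold. Let $\Omega_0 \subset \Omega$ be compact and star-shaped about $\theta_0$, and let $L^{(2)}$ be non-singular on $\Omega_0$. For every $x>0$ there are $C>0$ and $0<\gamma<1$ such that, for all $n \geq 1$,
$$
P(\theta_n \in \Omega_0,\ |\theta_n-\theta_0| \geq x) \leq C \gamma^n.
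$$
\end{thm}

The bound in~\cite{han} is $Cn^{-1/4+\eps}$, on a smaller event. Star-shapedness is not stated there. It is used tacitly in the proof, which applies the hypothesis on $L^{(2)}$ at a point between $\theta_0$ and $\theta_n$.

\section{Limit Theorems under an Almost Additivity Condition} \label{general}

In this section and the next, $Z$ is a fixed hidden Markov chain with $\Delta$ irreducible and aperiodic. Let $f$ be a real function of finite words over $\mathcal{Z}$, equal to $0$ on the empty word, with the following property.
\begin{enumerate}
\item[(a)] [almost additivity] There is $K>0$ such that, for all letters $z$ and all words $u,v$,
$$
|f(z)| \leq K, \qquad |f(uv)-f(u)-f(v)| \leq K.
$$
\end{enumerate}
In particular $|f(u)| \leq 2K|u|$, where $|u|$ is the length of $u$. Let $\mu_n$ and $\sigma_n^2$ be the mean and variance of $f(Z_1^n)$, and set
$$
L=\lim_{n \to \infty} \mu_n/n, \qquad \sigma=\lim_{n \to \infty} \sigma_n/\sqrt{n}, \qquad S_n=f(Z_1^n)-nL.
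$$
Both limits exist by Lemma~\ref{moments} below. Two of the theorems also require
\begin{enumerate}
\item[(b)] $\sigma>0$.
\end{enumerate}
The following statements take the place of the auxiliary theorems on $\psi$-mixing sequences in~\cite[Section 2]{han}, which we neither use nor reprove.

\begin{thm} \label{LLN}
Under Condition (a), $S_n/n \to 0$ almost surely.
\end{thm}

\begin{thm} \label{CLT}
Under Conditions (a) and (b), for every $\eps>0$ and $n \geq 1$,
$$
\sup_x |P(S_n<x \sigma \sqrt{n})-G(x)| \leq C n^{-1/4+\eps},
$$
where $C$ depends only on $\eps$, $\Delta$, $K$ and a positive lower bound for $\sigma$.
\end{thm}

\begin{thm} \label{ASIP}
Under Conditions (a) and (b), on an enlarged probability space there is a standard Brownian motion $B$ with $S_{\lfloor t \rfloor}-B(\sigma^2 t)=O(t^{1/3+\eps})$ almost surely, for every $\eps>0$.
\end{thm}

\begin{thm} \label{Chernoff}
Under Condition (a), for every $x>0$ and $n \geq 1$ we have $P(|S_n| \geq nx) \leq C\gamma^n$, where $C>0$ and $0<\gamma<1$ depend only on $x$, $\Delta$ and $K$.
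\end{thm}

\section{Proofs of the Theorems in Section~\ref{general}}

\subsection{Key Lemmas} \label{key-lemmas}

Assume Condition (a). We write $\|\cdot\|_q$ for the $L^q$ norm, where $2 \leq q<\infty$ is arbitrary. In this subsection $C$ denotes constants depending only on $q$, $\Delta$ and $K$. We use the Marcinkiewicz-Zygmund inequality (see~\cite{petrov}) in the following form: for independent centered random variables $\xi_j$,
\begin{equation} \label{MZ}
\Big\|\sum_j \xi_j\Big\|_q \leq C_q \Big(\sum_j \|\xi_j\|_q^2\Big)^{1/2}.
\end{equation}

We first build $Z$ from independent data. Take mutually independent random variables $s_i \in \mathcal{Y}$ and $\phi_i(y) \in \mathcal{Y} \times \mathcal{Z}$, for $i \geq 1$ and $y \in \mathcal{Y}$, with
$$
P(s_i=y)=\pi_y, \qquad P(\phi_i(y)=(y',z))=\Delta(y,y')\,p(z|y').
$$
The \emph{run} from a state $y$ over an interval $I=\{a+1,\ldots,b\}$ is given by $y_a=y$ and $(y_i,z_i)=\phi_i(y_{i-1})$ for $i \in I$. Its output is the word $z_{a+1}^b$. Define
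$$
X(I)=f(\mbox{output of the run from $s_{a+1}$ over $I$}), \qquad \bar{X}(I)=X(I)-E[X(I)].
$$
We take $Z_1,Z_2,\ldots$ to be the output of the run from $s_1$, so that $f(Z_1^n)=X(\{1,\ldots,n\})$. Each $X(I)$ has the law of $f(Z_1^{|I|})$ and is a function of $(s_i,\phi_i)_{i \in I}$. Hence disjoint intervals give independent variables.

Let $\tau(I)$ be the least $t \in \{1,\ldots,|I|\}$ such that all runs over $I$ are in the same state after $t$ steps. If there is no such $t$, let $\tau(I)=|I|$. In both cases the outputs of all runs over $I$ agree after their first $\tau(I)$ letters.

The first lemma bounds the cost of one cut.

\begin{lem} \label{one-cut}
If the interval $J$ immediately follows $I$, then
$$
|X(I \cup J)-X(I)-X(J)| \leq 7K\tau(J), \qquad \|\tau(J)\|_q \leq C.
$$
\end{lem}

\begin{proof}
The outputs defining $X(I)$, $X(J)$ and $X(I \cup J)$ have the form $u$, $vw$ and $uv'w$, with $|v|=|v'|=\tau(J)$. Three applications of (a) give
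$$
|f(uv'w)-f(u)-f(vw)| \leq 3K+|f(v)|+|f(v')| \leq 7K\tau(J).
$$
Now choose $r \geq 1$ with $\Delta^r$ strictly positive, fix a state $y^*$, and let $U_t=\{y: \Delta^{r-t}(y,y^*)>0\}$ for $0 \leq t \leq r$. Then $U_0=\mathcal{Y}$, $U_r=\{y^*\}$, and each state of $U_{t-1}$ moves into $U_t$ with positive probability. By independence, the event that $\phi_{a+t}$ moves every state of $U_{t-1}$ into $U_t$, for all $t=1,\ldots,r$, has a probability $\delta>0$ not depending on $a$. On this event all runs meet. Considering disjoint groups of $r$ steps, we get $P(\tau(J)>jr) \leq (1-\delta)^j$.
\end{proof}

After centering, $k$ cuts cost only $\sqrt{k}$.

\begin{lem} \label{merging}
If an interval $I$ is partitioned into consecutive intervals $I_1,\ldots,I_k$, of any lengths, then
$$
\Big\|\bar{X}(I)-\sum_{j=1}^k \bar{X}(I_j)\Big\|_q \leq C\sqrt{k}.
$$
\end{lem}

\begin{proof}
If $k \geq 2$, merge $I_1$ with $I_2$, $I_3$ with $I_4$, and so on, leaving $I_k$ alone if $k$ is odd. The sum of $\bar{X}$ over the partition changes by
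$$
\sum_{j \leq k/2} \big(\bar{X}(I_{2j-1} \cup I_{2j})-\bar{X}(I_{2j-1})-\bar{X}(I_{2j})\big).
$$
These terms are independent and centered, and their norms are bounded by Lemma~\ref{one-cut}. By (\ref{MZ}), the change has norm at most $C\sqrt{k}$. The new partition has $\lceil k/2 \rceil \leq 2k/3$ intervals. Repeat until only $I$ is left. The total change has norm at most $C\sqrt{k}\sum_{i \geq 0}(2/3)^{i/2}$.
\end{proof}

All the moment estimates we need follow.

\begin{lem} \label{moments}
The limits $L$ and $\sigma$ exist, and for every interval $I$ and every $m \geq 1$,
$$
\|\bar{X}(I)\|_q \leq C\sqrt{|I|}, \qquad |\mu_m-mL| \leq C, \qquad |\sigma_m-\sigma\sqrt{m}| \leq C.
$$
\end{lem}

\begin{proof}
For the first bound, apply Lemma~\ref{merging} to the partition into single points, and then (\ref{MZ}). Next take $k$ consecutive intervals of length $m$. Lemma~\ref{one-cut}, used $k-1$ times, gives $|\mu_{km}-k\mu_m| \leq Ck$. Lemma~\ref{merging} with $q=2$ gives $|\sigma_{km}-\sqrt{k}\,\sigma_m| \leq C\sqrt{k}$. Comparing these with the same bounds with $k$ and $m$ exchanged, we obtain
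$$
\Big|\frac{\mu_k}{k}-\frac{\mu_m}{m}\Big| \leq \frac{C}{k}+\frac{C}{m}, \qquad
\Big|\frac{\sigma_k}{\sqrt{k}}-\frac{\sigma_m}{\sqrt{m}}\Big| \leq \frac{C}{\sqrt{k}}+\frac{C}{\sqrt{m}}.
$$
So both sequences are Cauchy. Let $k \to \infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{LLN}}

For any random variables $R_n$, Markov's inequality and the Borel-Cantelli lemma show that
\begin{equation} \label{BC}
\|R_n\|_q=O(n^{\alpha}) \mbox{ for all } q \ \Longrightarrow \ R_n=O(n^{\alpha+\eps}) \mbox{ a.s.\ for all } \eps>0.
\end{equation}
By Lemma~\ref{moments}, this applies to $S_n$ with $\alpha=1/2$. \qed

\subsection{Proof of Theorem~\ref{CLT}}

The Berry-Esseen theorem (see~\cite{petrov}) states that, for i.i.d.\ variables $\xi_1,\ldots,\xi_m$ with mean $0$ and variance $1$, the distribution function of $m^{-1/2}\sum_j \xi_j$ is uniformly within $C_0\, E[|\xi_1|^3]\,m^{-1/2}$ of $G$, where $C_0$ is an absolute constant.

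Constants may now also depend on a lower bound for $\sigma$. Let $m=\lfloor \sqrt{n} \rfloor$. We may assume that $n$ is large, so that $\sigma_m \geq \sigma\sqrt{m}/2$ by Lemma~\ref{moments}. Partition $\{1,\ldots,n\}$ into intervals $I_1,\ldots,I_m$ of length $m$ and a remainder of length at most $2m$. Put
$$
V=\frac{1}{\sqrt{m}}\sum_{j=1}^m \frac{\bar{X}(I_j)}{\sigma_m}.
$$
The variables $\bar{X}(I_j)/\sigma_m$ are i.i.d.\ with mean $0$ and variance $1$, and their $L^q$ norms are bounded by Lemma~\ref{moments}. So (\ref{MZ}) and the Berry-Esseen theorem give
\begin{equation} \label{V}
\|V\|_q \leq C, \qquad \sup_x |P(V<x)-G(x)| \leq Cn^{-1/4}.
\end{equation}
By Lemmas~\ref{merging} and~\ref{moments},
$$
\|S_n-\sigma_m\sqrt{m}\,V\|_q \leq C\sqrt{m}, \qquad |\sigma_m\sqrt{m}-\sigma\sqrt{n}| \leq C\sqrt{m}.
$$
Hence $S_n/(\sigma\sqrt{n})=V+R$ with $\|R\|_q \leq Cn^{-1/4}$. Take $h=n^{-1/4+\eps}$ and $q \geq 1/(4\eps)$. Markov's inequality gives $P(|R|>h) \leq Cn^{-q\eps} \leq Cn^{-1/4}$, and therefore
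$$
P(V<x-h)-Cn^{-1/4} \leq P(V+R<x) \leq P(V<x+h)+Cn^{-1/4}.
$$
Since $|G(x \pm h)-G(x)| \leq h$, the theorem follows from (\ref{V}). \qed

\subsection{Proof of Theorem~\ref{ASIP}}

We use Skorokhod's embedding theorem~\cite{skorokhod}: if $\xi_1,\xi_2,\ldots$ are independent centered variables, each bounded, then on an enlarged probability space there are a standard Brownian motion $B$ and independent variables $T_j \geq 0$ such that, for all $j$ and $k$,
$$
\sum_{i \leq k} \xi_i=B\Big(\sum_{i \leq k} T_i\Big), \qquad E[T_j]=E[\xi_j^2], \qquad \|T_j\|_q \leq C_q\|\xi_j\|_{2q}^2.
$$

Choose $m_0$ such that $\sigma_m \geq \sigma\sqrt{m}/2$ for $m \geq m_0$. Partition the positive integers into consecutive intervals $I_j$ of lengths $m_j=m_0+\lfloor \sqrt{j} \rfloor$, and embed the variables
$$
\xi_j=\frac{\sigma\sqrt{m_j}}{\sigma_{m_j}}\,\bar{X}(I_j).
$$
Then $E[T_j]=\sigma^2 m_j$. By Lemma~\ref{moments}, $\|T_j\|_q \leq Cm_j$ and $\|\xi_j-\bar{X}(I_j)\|_q \leq C$.

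For large $n$, let $k$ be the number of intervals $I_j$ contained in $\{1,\ldots,n\}$, and let $t_n=T_1+\cdots+T_k$. Note that $k=O(n^{2/3})$. Lemmas~\ref{merging} and~\ref{moments} and inequality (\ref{MZ}) give
\begin{align*}
\|S_n-B(t_n)\|_q &\leq C\sqrt{k}+C\sqrt{m_{k+1}}=O(n^{1/3}),\\
\|t_n-\sigma^2 n\|_q &\leq C\Big(\sum_{j \leq k} m_j^2\Big)^{1/2}+\sigma^2 m_{k+1}=O(k)=O(n^{2/3}).
\end{align*}
Fix $\eps>0$. By (\ref{BC}), almost surely $S_n-B(t_n)=O(n^{1/3+\eps})$, and for all large $n$ the window $W_n=\{s \geq 0: |s-\sigma^2 n| \leq n^{2/3+\eps}\}$ contains $t_n$. For large $n$ it also contains $\sigma^2 t$ whenever $\lfloor t \rfloor=n$. By Brownian scaling, $\sup_{s,s' \in W_n}|B(s)-B(s')|$ has $L^q$ norm $O(n^{1/3+\eps/2})$. By (\ref{BC}) again, this supremum is almost surely $O(n^{1/3+\eps})$, which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{Chernoff}}

Hoeffding's inequality~\cite{hoeffding} states that a sum of $k$ independent variables with values in $[0,M]$ exceeds its mean by at least $t>0$ with probability at most $\exp(-2t^2/(kM^2))$.

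Partition $\{1,\ldots,n\}$ into $k=\lfloor n/m \rfloor$ intervals $I_j$ of length $m$ and a shorter remainder. Put $\eta_j=|X(I_j)-mL|+7K\tau(I_j)$. Since $|L| \leq 2K$, these independent variables take values in $[0,11Km]$. Attaching the intervals one at a time and using Lemma~\ref{one-cut}, we get
$$
|S_n| \leq \eta_1+\cdots+\eta_k+11Km.
$$
By Lemmas~\ref{one-cut} and~\ref{moments}, $E[\eta_j] \leq C\sqrt{m}$. Fix $m$ such that $C\sqrt{m} \leq mx/3$. For $n \geq \max(m,33Km/x)$ we then have
$$
P(|S_n| \geq nx) \leq P\Big(\sum_{j=1}^k (\eta_j-E[\eta_j]) \geq \frac{nx}{3}\Big) \leq \exp\Big(-\frac{2nx^2}{(33K)^2 m}\Big).
$$
Smaller $n$ are absorbed in the constant. \qed

\section{Proofs of the Main Results}

It remains to verify Condition (a) for $f=D^l \log p^{\theta}$. Assume Condition (I) and fix a compact set $\Omega_0 \subset \Omega$.

Number the states $1,\ldots,|\mathcal{Y}|$. Put $\Delta_z(i,j)=\Delta(i,j)p(z|j)$, and $\Delta_u=\Delta_{z_1} \cdots \Delta_{z_n}$ for a word $u=z_1^n$. Then $p^{\theta}(u)=\pi\Delta_u\mathbf{1}$, where $\mathbf{1}$ is the column of ones. The vector $\pi$ is positive, and it is smooth in $\theta$ because it solves the non-singular system $\pi({\rm Id}-\Delta+\mathbf{1}\mathbf{1}^{T})=\mathbf{1}^{T}$. As $\Pi$ is positive, $\Delta_u$ has the same zero entries as $\Delta^{|u|}$. So every member of the family
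$$
\mathcal{V}=\{\pi\Delta_u,\ (\Delta_u\mathbf{1})^{T}: u \mbox{ a word}\}
$$
is a positive row vector depending smoothly on $\theta$. For a positive vector $x$, write $g(x)=(\log(x_i/x_1))_i$.

\begin{lem} \label{ratios}
For every $k \geq 0$, the $\theta$-derivatives of order $k$ of $g(x)$ are bounded on $\Omega_0$, uniformly in $x \in \mathcal{V}$.
\end{lem}

\begin{proof}
Only finitely many patterns of zeros occur among the matrices $\Delta^{\theta}$, so a single $r \geq 1$ makes $(\Delta^{\theta})^r$ strictly positive for all $\theta$. Every member of $\mathcal{V}$ is reached from one of the finitely many members with $|u|<r$ by steps $x \mapsto x'=xA$. Here $A$ is one of the finitely many strictly positive matrices $\Delta_w$, $\Delta_w^{T}$ with $|w|=r$.

The ratio $x'_j/x'_1$ is a weighted average of the ratios $A_{ij}/A_{i1}$. This settles $k=0$. Let $k \geq 1$ and assume the lemma for lower orders. With $g=g(x)$, we have
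$$
\log(x'_j/x_1)=\Phi_j(\theta,g), \qquad \mbox{where } \Phi_j(\theta,g)=\log\sum_i e^{g_i}A_{ij}(\theta).
$$
The numbers $\kappa_{ij}=\partial\Phi_j/\partial g_i$ are positive, and $\sum_i \kappa_{ij}=1$. By the case $k=0$, the point $(\theta,g)$ stays in a fixed compact set. On this set each partial derivative of $\Phi_j$ is bounded, and $\kappa_{ij} \geq \delta$ for some $\delta>0$. The chain rule and the induction hypothesis therefore give
$$
D^k \log(x'_j/x_1)=\sum_i \kappa_{ij}\,D^k g_i+O(1),
$$
uniformly in $x$, $A$ and $\theta \in \Omega_0$.

Write $\osc c=\max_i c_i-\min_i c_i$. Since $g_1=0$ and $\kappa_{1j} \geq \delta$, the sum on the right lies between $(1-\delta)\min_i D^k g_i$ and $(1-\delta)\max_i D^k g_i$. The left side differs from $D^k g(x')_j$ by a term independent of $j$. Thus
$$
\osc D^k g(x') \leq (1-\delta)\osc D^k g(x)+C.
$$
Along any sequence of steps, this oscillation never exceeds the larger of $C/\delta$ and its initial value. As the first coordinate of $D^k g(x)$ is $0$, all its coordinates are bounded.
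\end{proof}

\begin{lem} \label{almost-additive}
The function $f=D^l \log p^{\theta}$ satisfies Condition (a), with the same $K$ for all $\theta \in \Omega_0$.
\end{lem}

\begin{proof}
The bound on letters holds by continuity. For words $u,v$, let $g=g(\pi\Delta_u)$ and $h=g(\Delta_v\mathbf{1})$. Since $p^{\theta}(uv)=(\pi\Delta_u)(\Delta_v\mathbf{1})$,
$$
\log\frac{p^{\theta}(uv)}{p^{\theta}(u)\,p^{\theta}(v)}=\log\sum_i e^{g_i+h_i}-\log\sum_i e^{g_i}-\log\sum_i \pi_i e^{h_i}.
$$
The right side is a fixed smooth function of $(\theta,g,h)$. Apply $D^l$ and use the chain rule and Lemma~\ref{ratios}.
\end{proof}

\subsection{Proofs of Theorems~\ref{HMM-LLN}--\ref{HMM-Chernoff}}

By Lemma~\ref{almost-additive}, the results of Section~\ref{general} apply to the chain with parameter $\theta_0$ and to $f=D^l \log p^{\theta}$, with $K$ uniform over $\Omega_0$. Theorems~\ref{HMM-LLN}, \ref{HMM-ASIP} and~\ref{HMM-Chernoff} are then special cases of Lemma~\ref{moments} and Theorems~\ref{LLN}, \ref{ASIP} and~\ref{Chernoff}. Theorem~\ref{HMM-LIL} follows from Theorem~\ref{HMM-ASIP} with $\eps<1/6$.

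For Theorem~\ref{HMM-CLT} we also need a uniform lower bound on $\sigma^{(l)}$. Each $\sigma_m/\sqrt{m}$ is continuous in $\theta$, and by Lemma~\ref{moments} these functions converge to $\sigma^{(l)}$ uniformly on $\Omega_0$. So $\sigma^{(l)}$ is continuous on $\Omega_0$, and by Condition (II) its minimum there is positive. Theorem~\ref{CLT} now applies with one constant for all $\theta \in \Omega_0$. \qed

\subsection{Proof of Theorem~\ref{HMM-MLE}}

By Lemmas~\ref{moments} and~\ref{almost-additive}, $E[\log p^{\theta}(Z_1^n)]/n$ and all its derivatives converge locally uniformly on $\Omega$. Hence $L^{(0)}$ is smooth, with Hessian $L^{(2)}$. Relative entropy is non-negative, so $L^{(0)}$ is maximal at $\theta_0$. Its gradient therefore vanishes at $\theta_0$, and the non-singular matrix $L^{(2)}(\theta_0)$ is negative definite. Since $\Omega_0$ is connected and $L^{(2)}$ is non-singular on it, $L^{(2)}$ is negative definite throughout $\Omega_0$. By compactness and Taylor's formula along segments from $\theta_0$, there is $c>0$ with
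$$
L^{(0)}(\theta_0)-L^{(0)}(\theta) \geq c|\theta-\theta_0|^2 \qquad \mbox{for } \theta \in \Omega_0.
$$
Suppose that $\theta_n \in \Omega_0$ and $|\theta_n-\theta_0| \geq x$. As $\theta_n$ maximizes the likelihood, $S_n^{(0)}(\theta_n)-S_n^{(0)}(\theta_0) \geq cx^2n$. Hence $\sup_{\Omega_0}|S_n^{(0)}| \geq cx^2n/2$.

By Lemma~\ref{almost-additive} with $l=1$, the gradient of $S_n^{(0)}/n$ is bounded on a compact neighborhood of $\Omega_0$, uniformly in $n$ and $Z_1^n$. So there is a finite set $F \subset \Omega_0$, independent of $n$ and $Z_1^n$, such that
$$
\sup_{\Omega_0}|S_n^{(0)}| \leq \max_F|S_n^{(0)}|+cx^2n/4.
$$
The event in the theorem thus forces $|S_n^{(0)}(\theta)| \geq cx^2n/4$ for some $\theta \in F$. Apply Theorem~\ref{HMM-Chernoff} at each point of $F$. \qed

\end{document}
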